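\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pn}{\mathcal{P}_n}
\newcommand{\C}{\check{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Hk}{\mathcal{H}_k}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\fidi}{\overset{fidi}{\Rightarrow}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
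\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Process-level Betti numbers by cumulants]{Limit theorems for process-level Betti numbers: a short proof by cumulants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Owada and Thomas obtained limit theorems for the Betti numbers of a \v{C}ech complex over an inhomogeneous Poisson process, regarded as processes in the connectivity radius. We give a short proof of their theorems. In the critical and sparse regimes, asymptotic normality follows from one elementary inequality: a joint cumulant of component counts is at most the mean of the count with the largest components, times a power of their size. The proof uses no truncation, stabilization, block approximation or Stein's method. The same inequality justifies the series for the limiting covariance in the critical regime, where we also repair two errors in the original formula. The Poisson regime is treated by factorial moments.
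\end{abstract}

\maketitle

\section{Introduction}

Scatter some points and let a ball grow around each. The balls gather into islands, and now and then an island encloses a hole. As long as large islands are rare, distant islands hardly notice one another, and one expects the total number of holes to be nearly Gaussian. The purpose of this note is to turn that picture into a short proof.

Holes of dimension $k$ are counted by the Betti number $\beta_k$, the rank of the $k$th homology group, and the union of balls is encoded by the following complex. See \cite{BK} for a survey of its random versions.

\begin{definition}
For a finite set $\X\subset\R^d$ and $t>0$, the \emph{\v{C}ech complex} $\C(\X,t)$ consists of the nonempty subsets $\sigma\subset\X$ such that the open balls $B(x;t/2)$, $x\in\sigma$, have a common point.
\end{definition}

Let $\Pn$ be a Poisson process on $\R^d$ with intensity $nf$, where $f$ is a bounded probability density, and put
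\[
\beta_{k,n}(t):=\beta_k\bigl(\C(\Pn,s_nt)\bigr),\qquad t>0 .
\]
The behavior of $\beta_{k,n}$ depends on how fast $s_n$ tends to zero. For a single radius, Kahle and Meckes \cite{KM} proved normal and Poisson limit theorems when $ns_n^d\to0$. Yogeshwaran, Subag and Adler \cite{YSA} proved a central limit theorem for homogeneous processes in the critical regime, where $ns_n^d$ is constant. Owada and Thomas \cite{OT} found the finite-dimensional limits of the process $\beta_{k,n}$ in three regimes. The most substantial of their results is the central limit theorem for the critical regime, whose limit is an explicit series of Gaussian processes. Their proof truncates the component size, restricts to a bounded region, applies Stein's method, and then removes both restrictions.

The shortest other route that we know is due to Trinh \cite{Tr}. Using the stabilization property of \cite{PY}, he approximates the functional by a sum over independent blocks, controls the error by the Poincar\'e inequality and a coupling with homogeneous processes, and lets the blocks grow. This covers compactly supported $f$ below the percolation threshold. Krebs and Polonik \cite{KP} combined it with a strong stabilization theorem to reach all radii for densities on a cube. These arguments do not yield the series of \cite{OT}, which calls for a further computation. For a recent algebraic approach to the homogeneous case, see \cite{Ta}.

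Our objective is to prove all three theorems of \cite{OT}, for the same radii and for every bounded density, with little more work than it takes to write down the limiting covariance. We sort the components by their size $i$ and cut space into cubes so small that each meets at most one component. Every component count is then a sum of indicators. Their range of dependence grows linearly in $i$, while the mean of their sum decays geometrically. Hence all cumulants of $\beta_{k,n}(t)$ are bounded at once, with no approximating sequence. The bound for second cumulants also permits passage to the limit in the covariance series, so no separate variance estimate is needed. The covariance printed in \cite{OT} for the critical regime needs two corrections, which are explained in Remark~\ref{r:cov}. We do not treat radii beyond the percolation threshold.

The techniques are classical. The way we bound cumulants is the dependency graph argument of Janson \cite{Ja}; see also \cite[Section 6.1]{JLR}. Cumulants have been applied to general stabilizing functionals, by longer arguments, in \cite{BY,BYY}, and central limit theorems for sums over percolation clusters go back to \cite{CG}. The decomposition by component size, the use of left-most points, the spanning tree bound and the Palm computations are taken from \cite[Chapter 3]{Pe} and \cite{KM,OT}, and we prove what we need of them. What we add is the observation that these ingredients combine into Proposition~\ref{p:cum}, which replaces all the approximation steps.

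Section~\ref{s:setup} fixes notation. Sections~\ref{s:sparse}, \ref{s:critical} and \ref{s:poisson} state the results for the sparse, critical and Poisson regimes. Section~\ref{s:proofs} contains the proofs, starting with the critical regime.

\section{Setup}\label{s:setup}

Fix $1\le k<d$ and a probability density $f$ on $\R^d$ with $\|f\|_\infty<\infty$. Write $\vol$ for Lebesgue measure in any dimension and $\theta_d$ for the volume of the unit ball in $\R^d$. Set
\[
\lambda_n:=ns_n^d,\qquad \rho_n:=n^{k+2}s_n^{d(k+1)}=n\lambda_n^{k+1},\qquad
C_{f,k}:=\frac1{(k+2)!}\int_{\R^d}f(x)^{k+2}\dd x .
\]
In each regime $\lambda_n$ is bounded, so $s_n\to0$. We work with the rescaled process $\Xi_n:=s_n^{-1}\Pn$, for which $\beta_{k,n}(t)=\beta_k(\C(\Xi_n,t))$. It is a Poisson process whose intensity measure
\[
\Lambda_n(\mathrm{d}z):=\lambda_nf(s_nz)\dd z
\]
has total mass $n$.

We identify a tuple of points with the set of its entries, and put $\B(\Y;t):=\bigcup_{y\in\Y}B(y;t)$. Two points are adjacent in $\C(\X,t)$ when their distance is less than $t$. Thus $\Y\subset\X$ is a component of $\C(\X,t)$ if and only if $\C(\Y,t)$ is connected and $\X\setminus\Y$ avoids $\B(\Y;t)$.

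A complex on $i$ vertices has $\beta_k\le i^{k+1}$, and $\beta_k=0$ if $i\le k+1$. Accordingly, a \emph{type} is a triple $a=(i,j,t)$ with integers $i\ge k+2$ and $1\le j\le i^{k+1}$, and $t>0$. A type $a_\ell$ always has entries $(i_\ell,j_\ell,t_\ell)$. We define
\begin{itemize}
\item $\chi_a(\Y)$, the indicator that $|\Y|=i$ and $\C(\Y,t)$ is connected with $\beta_k=j$;
\item $u_a(\X)$, the number of components $\Y$ of $\C(\X,t)$ with $\chi_a(\Y)=1$;
\item $U_{a,n}:=u_a(\Xi_n)$.
\end{itemize}
Betti numbers add over components, so
\begin{equation}\label{e:betti}
\beta_{k,n}(t)=\sum_{i,j}j\,U_{(i,j,t),n}.
\end{equation}
On $k+2$ points, $\beta_k$ equals $1$ if the complex is the boundary of a $(k+1)$-simplex, and $0$ otherwise. We write $h_t:=\chi_{(k+2,1,t)}$ for the indicator of such an empty simplex. Finally, $\fidi$ denotes weak convergence of finite-dimensional distributions as $n\to\infty$.

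\section{Sparse regime}\label{s:sparse}

When $\lambda_n\to0$, only empty simplices contribute to the limit. Let $G_k$ be Gaussian white noise on $\R^{d(k+1)}$ with control measure $C_{f,k}\vol$, and put
\[
\mathcal G_k(t):=\int h_t(0,\by)\,G_k(\mathrm{d}\by).
\]
This centered Gaussian process has covariance $C_{f,k}\int h_{t_1}(0,\by)h_{t_2}(0,\by)\dd\by$. The following is \cite[Theorem 3.2]{OT}.

\begin{theorem}\label{t:sparse}
If $ns_n^d\to0$ and $\rho_n\to\infty$, then
\[
\rho_n^{-1/2}\bigl(\beta_{k,n}(t)-\E[\beta_{k,n}(t)]\bigr)\fidi\mathcal G_k(t),\qquad t>0 .
\]
\end{theorem}

\section{Critical regime}\label{s:critical}

When $\lambda_n=1$, components of every size contribute. For types $a_1,a_2$ with $t_1\le t_2$, and for $\lambda\ge0$, define
\begin{equation}\label{e:eta}
\eta_\lambda(a_1,a_2):=\int_{\R^d}\int_{\R^{d(i_2-1)}}
u_{a_1}(\Y)\,\chi_{a_2}(\Y)\,e^{-\lambda f(x)\vol(\B(\Y;t_2))}f(x)^{i_2}\dd\by\dd x,
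\end{equation}
where $\Y=\{0,\by\}$, and
\begin{align}
\nu_\lambda(a_1,a_2):={}&\int_{\R^d}\int_{\R^{d(i_1-1)}}\int_{\R^{di_2}}
\chi_{a_1}(\Y_1)\,\chi_{a_2}(\Y_2)
\Bigl[\one\{\dist(\Y_1,\Y_2)\ge t_2\}\,e^{-\lambda f(x)\vol(B_1\cup B_2)}\notag\\
&\qquad\qquad-e^{-\lambda f(x)(\vol(B_1)+\vol(B_2))}\Bigr]f(x)^{i_1+i_2}\dd\by_2\dd\by_1\dd x,\label{e:nu}
\end{align}
where $\Y_1=\{0,\by_1\}$, $\Y_2=\by_2$ and $B_\ell=\B(\Y_\ell;t_\ell)$. Here we need $\lambda=1$; the value $\lambda=0$ will serve in the sparse regime. Let $(\Hk^{(i,j)}(t))$ be a centered Gaussian family with
\begin{equation}\label{e:cov}
\Cov\bigl(\Hk^{(i_1,j_1)}(t_1),\Hk^{(i_2,j_2)}(t_2)\bigr)
=\frac{\eta_1(a_1,a_2)}{i_2!}+\frac{\nu_1(a_1,a_2)}{i_1!\,i_2!},\qquad t_1\le t_2,
\end{equation}
and put
\begin{equation}\label{e:H}
\Hk(t):=\sum_{i,j}j\,\Hk^{(i,j)}(t).
\end{equation}
The main result is \cite[Theorem 4.1]{OT}, with the covariance corrected.

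\begin{theorem}\label{t:critical}
Let $ns_n^d=1$. The Gaussian family \eqref{e:cov} exists. For $0<t<(e\|f\|_\infty\theta_d)^{-1/d}$ the series \eqref{e:H} converges in $L^2$, and on this range of $t$,
\[
n^{-1/2}\bigl(\beta_{k,n}(t)-\E[\beta_{k,n}(t)]\bigr)\fidi\Hk(t).
\]
\end{theorem}

\begin{remark}\label{r:cov}
The function $\nu_1$ is the function $\nu$ of \cite[(6.3)]{OT}, with the bracket simplified. The term $\eta_1$ differs from \cite[(4.2), (6.2)]{OT} in two respects. (We refer throughout to the 2018 arXiv version.)

First, the exponent there contains $t_2^d\vol(\B(\Y;1))$ in place of $\vol(\B(\Y;t_2))$. This is a slip in scaling, since $\Y$ is not rescaled along with the balls.

Second, only the terms with $i_1=i_2$ are kept there. For $t_1=t_2$ the others do vanish. For $t_1<t_2$, however, a component at radius $t_1$ can be a proper subset of a component at radius $t_2$, and the terms with $i_1<i_2$ have a strictly positive sum. To see this, take regular $(k+1)$-simplices $\Y_1$ and $\Y_2$ such that $t_\ell/2$ lies strictly between the circumradius of a facet of $\Y_\ell$ and that of $\Y_\ell$. Point them at each other so that one pair of vertices is at a distance in $(t_1,t_2)$ and all other pairs in $\Y_1\times\Y_2$ are more than $t_2$ apart. At radius $t_1$, the set $\Y_1$ is a component with $\beta_k=1$. At radius $t_2$, the two sets are joined by a single edge, so their union is connected with $\beta_k\ge1$. These properties survive small perturbations, so they contribute positively to \eqref{e:eta}.

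The proof shows that \eqref{e:cov} is the limit of $n^{-1}\Cov(U_{a_1,n},U_{a_2,n})$, so both changes are forced.
\end{remark}

The proof gives a little more at no extra cost. Part (i) below is \cite[Corollary 4.3]{OT} without its assumptions on the support of $f$. In part (ii), $\mu_c\ge1/\theta_d$ is the critical intensity for percolation of the graph joining points of a homogeneous Poisson process at distance less than $1$.

\begin{corollary}\label{c:more}
Let $ns_n^d=1$.
\begin{enumerate}
\item[(i)] For $t$ as in Theorem~\ref{t:critical}, $n^{-1}\beta_{k,n}(t)\to\sum_{i,j}j\,\eta_1(a,a)/i!$ almost surely, where $a=(i,j,t)$.
\item[(ii)] Theorem~\ref{t:critical} and part \textup{(i)} hold on the larger range $0<t<(\mu_c/\|f\|_\infty)^{1/d}$.
\end{enumerate}
\end{corollary}

\section{Poisson regime}\label{s:poisson}

When $\rho_n=1$, the expected number of holes stays bounded. Let $M_k$ be a Poisson random measure on $\R^{d(k+1)}$ with mean measure $C_{f,k}\vol$, and put
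\[
\mathcal V_k(t):=\int h_t(0,\by)\,M_k(\mathrm{d}\by).
\]
The following is \cite[Theorem 5.2]{OT}, which is proved there by means of the functional Poisson approximation theorem of \cite{DST}.

\begin{theorem}\label{t:poisson}
If $\rho_n=1$, then $\beta_{k,n}(t)\fidi\mathcal V_k(t)$, $t>0$.
\end{theorem}

\section{Proofs}\label{s:proofs}

We use two textbook tools. The first is the Mecke formula \cite[Theorem 4.4]{LP}: for measurable $g\ge0$,
\[
\E\sum_{\bz}g(\bz,\Xi_n)=\int\E\bigl[g(\bz,\Xi_n\cup\bz)\bigr]\,\Lambda_n^i(\mathrm{d}\bz),
\]
where the sum is over ordered $i$-tuples of distinct points of $\Xi_n$.

The second is the method of moments \cite[Section 6.1]{JLR}. The joint cumulant of $Z_1,\dots,Z_p$ is
\begin{equation}\label{e:kappa}
\kappa(Z_1,\dots,Z_p):=\sum_\pi(-1)^{|\pi|-1}(|\pi|-1)!\prod_{S\in\pi}\E\prod_{\ell\in S}Z_\ell,
\end{equation}
where $\pi$ runs over the partitions of $\{1,\dots,p\}$. It is symmetric and multilinear, is unchanged by centering if $p\ge2$, and vanishes if the variables split into two nonempty families independent of each other. Centered random vectors converge weakly to $\mathcal N(0,\Sigma)$ if their covariance matrices tend to $\Sigma$ and their joint cumulants of every order $p\ge3$ tend to $0$. Likewise, counting variables converge jointly to independent Poisson variables if all their joint factorial moments converge to those of the latter.

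Every series that we insert into a cumulant has nonnegative terms and is bounded by a power of the Poisson variable $|\Xi_n|$. By \eqref{e:kappa} and monotone convergence, multilinearity applies to such series.

\subsection{Critical regime}

The three propositions below allow a general $\lambda_n$, so that they can be used again in the other regimes. The first is the heart of the proof.

\begin{proposition}\label{p:cum}
Let $a_1,\dots,a_p$ be types with radii in $[\tau,T]$, where $\tau>0$, and suppose that $i:=i_1$ is the largest of $i_1,\dots,i_p$. Then
\[
\bigl|\kappa(U_{a_1,n},\dots,U_{a_p,n})\bigr|\le C\,i^{d(p-1)}\,\E[U_{a_1,n}],
\]
where $C$ depends only on $d$, $p$ and $T/\tau$.
\end{proposition}

\begin{proof}
Tile $\R^d$ by half-open cubes $Q$ of diameter $\tau/2$. Let $I_{\ell,Q}$ be the number of components counted by $U_{a_\ell,n}$ whose lexicographically first point lies in $Q$. Any two points of $Q$ are adjacent at radius $t_\ell$, so $I_{\ell,Q}\in\{0,1\}$. A connected set of at most $i$ points that meets $Q$ lies, together with its $t_\ell$-neighborhood, in the $iT$-neighborhood $Q^+$ of $Q$. Hence $I_{\ell,Q}$ is determined by $\Xi_n\cap Q^+$. By multilinearity,
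\[
\kappa(U_{a_1,n},\dots,U_{a_p,n})=\sum_{Q_1,\dots,Q_p}\kappa(I_{1,Q_1},\dots,I_{p,Q_p}).
\]
By spatial independence, a term vanishes unless the intersection graph of $Q_1^+,\dots,Q_p^+$ is connected. In that case the union of these sets has diameter at most $3piT$. So for each $Q_1$ there are at most $C'i^{d(p-1)}$ nonzero terms, with $C'=C'(d,p,T/\tau)$.

Since the variables are indicators, each product of expectations in \eqref{e:kappa} lies between $0$ and $\E[I_{1,Q_1}]$. Each term is therefore at most $c_p\E[I_{1,Q_1}]$ in absolute value, where $c_p=\sum_\pi(|\pi|-1)!$. Now sum over $Q_1$.
\end{proof}

\begin{proposition}\label{p:sum}
Fix $t_1,\dots,t_p\in(0,T]$, and suppose that $q_n:=e\lambda_n\|f\|_\infty\theta_dT^d\le q<1$ for all $n\ge n_0$. Then
\begin{equation}\label{e:sum}
\sum_{i_1,j_1,\dots,i_p,j_p}j_1\cdots j_p\,\sup_{n\ge n_0}\rho_n^{-1}\bigl|\kappa(U_{a_1,n},\dots,U_{a_p,n})\bigr|<\infty .
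\end{equation}
In particular, $\kappa\bigl(\beta_{k,n}(t_1),\dots,\beta_{k,n}(t_p)\bigr)=O(\rho_n)$.
\end{proposition}

\begin{proof}
Let $K_{i,n}$ be the number of $i$-point subsets of $\Xi_n$ that are connected at radius $T$, where $i\ge2$. Such a subset contains one of the $i^{i-2}$ labeled spanning trees, with all edges shorter than $T$. Apply the Mecke formula and integrate out the leaves one at a time. Each leaf gives a factor of at most $\lambda_n\|f\|_\infty\theta_dT^d$, and the last vertex gives $n$. Since $i^i/i!\le e^i$,
\begin{equation}\label{e:tree}
\E[K_{i,n}]\le\frac{i^{i-2}}{i!}\,n\bigl(\lambda_n\|f\|_\infty\theta_dT^d\bigr)^{i-1}\le nq_n^{i-1}.
\end{equation}
As $nq_n^{k+1}$ is a constant multiple of $\rho_n$, every type $a=(i,j,t)$ with $t\le T$ satisfies
\begin{equation}\label{e:mean}
\E[U_{a,n}]\le\E[K_{i,n}]\le C\rho_nq^i,\qquad n\ge n_0,
\end{equation}
with $C$ independent of $a$ and $n$.

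Group the terms of \eqref{e:sum} by $i=\max_\ell i_\ell$. There are at most $i^{(k+2)p}$ terms in a group, and each has $j_1\cdots j_p\le i^{(k+1)p}$. By Proposition~\ref{p:cum} and \eqref{e:mean}, the sum is at most a constant times $\sum_i i^{(2k+3+d)p}q^i<\infty$. The last assertion follows from \eqref{e:betti}.
\end{proof}

It remains to identify the covariance for one fixed pair of types.

\begin{proposition}\label{p:cov}
If $\lambda_n\to\lambda\in[0,\infty)$ and $t_1\le t_2$, then
\[
\Cov(U_{a_1,n},U_{a_2,n})
=n\lambda_n^{i_2-1}\,\frac{\eta_\lambda(a_1,a_2)+o(1)}{i_2!}
+n\lambda_n^{i_1+i_2-1}\,\frac{\nu_\lambda(a_1,a_2)+o(1)}{i_1!\,i_2!}.
\]
Also $\E[U_{a,n}]=n\lambda_n^{i-1}(\eta_\lambda(a,a)+o(1))/i!$ for each type $a=(i,j,t)$.
\end{proposition}

\begin{proof}
The Mecke formula gives
\begin{equation}\label{e:first}
\E[U_{a,n}]=\frac1{i!}\int\chi_a(\bz)\,e^{-\Lambda_n(\B(\bz;t))}\,\Lambda_n^i(\mathrm{d}\bz).
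\end{equation}
A component at radius $t_1$ is either contained in a given component at radius $t_2$, or at distance at least $t_2$ from it. Split the pairs counted by $U_{a_1,n}U_{a_2,n}$ accordingly, apply the Mecke formula to each part, and subtract the product of the means. With $B_\ell=\B(\bz_\ell;t_\ell)$, this gives
\begin{align*}
\Cov(U_{a_1,n},U_{a_2,n})
={}&\frac1{i_2!}\int u_{a_1}(\bz)\,\chi_{a_2}(\bz)\,e^{-\Lambda_n(\B(\bz;t_2))}\,\Lambda_n^{i_2}(\mathrm{d}\bz)\\
&+\frac1{i_1!\,i_2!}\iint\chi_{a_1}(\bz_1)\,\chi_{a_2}(\bz_2)
\Bigl[\one\{\dist(\bz_1,\bz_2)\ge t_2\}\,e^{-\Lambda_n(B_1\cup B_2)}\\
&\qquad\qquad\qquad-e^{-\Lambda_n(B_1)-\Lambda_n(B_2)}\Bigr]\Lambda_n^{i_1}(\mathrm{d}\bz_1)\,\Lambda_n^{i_2}(\mathrm{d}\bz_2).
\end{align*}
The bracket vanishes when $\dist(\bz_1,\bz_2)\ge t_1+t_2$. So both integrands, like that of \eqref{e:first}, are bounded uniformly in $n$ and vanish outside configurations of bounded diameter.

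In an integral over $r$ points, write the first point as $s_n^{-1}x$ and the others as $s_n^{-1}x+y_v$. Then
\begin{equation}\label{e:change}
\Lambda_n^r(\mathrm{d}\bz)=n\lambda_n^{r-1}f(x)\prod_{v=1}^{r-1}f(x+s_ny_v)\dd\by\dd x,
\end{equation}
and $\by$ is confined to a fixed bounded set. By Lebesgue's differentiation theorem, for almost every $x$ we have $f(x+s_n\,\cdot)\to f(x)$ in $L^1$ on bounded sets. For such $x$, the product in \eqref{e:change} tends to $f(x)^{r-1}$ in the same sense, and for every bounded measurable $A$,
\[
\Lambda_n(s_n^{-1}x+A)=\lambda_n\int_Af(x+s_ny)\dd y\to\lambda f(x)\vol(A).
\]
Hence, once the factor $n\lambda_n^{r-1}$ is removed, the integrals over $\by$ converge to those in \eqref{e:eta} and \eqref{e:nu}. They are bounded by a constant times $f(x)$, so dominated convergence in $x$ gives the first claim. The second follows in the same way from \eqref{e:first}, as $u_a\chi_a=\chi_a$.
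\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:critical}]
Here $\lambda_n=1$ and $\rho_n=n$. By Proposition~\ref{p:cov}, the right side of \eqref{e:cov} is the limit of $n^{-1}\Cov(U_{a_1,n},U_{a_2,n})$. It therefore defines a positive semidefinite kernel, and the Gaussian family exists.

For radii in the stated range, Proposition~\ref{p:sum} applies. By \eqref{e:sum} with $p=2$, the covariances \eqref{e:cov} are absolutely summable against $j_1j_2$, so \eqref{e:H} converges in $L^2$. By \eqref{e:sum} again and dominated convergence for series,
\[
n^{-1}\Cov\bigl(\beta_{k,n}(t_1),\beta_{k,n}(t_2)\bigr)\to\Cov\bigl(\Hk(t_1),\Hk(t_2)\bigr).
\]
For $p\ge3$, the joint cumulants of order $p$ of the normalized process are $O(n^{1-p/2})$, and so tend to $0$. The method of moments completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:more}]
(i) The expectations converge to the stated limit by Proposition~\ref{p:cov} and \eqref{e:sum} with $p=1$. The fourth central moment of $\beta_{k,n}(t)$ is its fourth cumulant plus three times its squared variance, hence $O(n^2)$. Apply Markov's inequality and the Borel--Cantelli lemma.

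(ii) The restriction on the radii was used only to obtain \eqref{e:mean}. We replace the spanning tree bound by the following known fact \cite[Section 10.1]{Pe}. For a homogeneous Poisson process of intensity $\mu<\mu_c$, there are $C<\infty$ and $q<1$ such that, for all $i$, the component of an added point has at least $i$ points with probability at most $Cq^i$. Take $\mu=\|f\|_\infty T^d$. The process $T^{-1}\Xi_n$ can be realized as a subset of this homogeneous process, so the Mecke formula gives $\E[U_{a,n}]\le Cnq^i$ for $t\le T$, as required.
\end{proof}

\subsection{Sparse regime}

\begin{proof}[Proof of Theorem~\ref{t:sparse}]
Since $\lambda_n\to0$, Proposition~\ref{p:sum} applies to all radii. Thus the joint cumulants of order $p\ge3$ of the normalized process are $O(\rho_n^{1-p/2})$ and tend to $0$.

Let $t_1\le t_2$. By Proposition~\ref{p:cov}, $\rho_n^{-1}\Cov(U_{a_1,n},U_{a_2,n})$ tends to $\eta_0(a_1,a_2)/(k+2)!$ if $i_2=k+2$, and to $0$ otherwise. On $k+2$ points, $u_{a_1}\chi_{a_2}$ equals $h_{t_1}h_{t_2}$ if $i_1=k+2$ and $j_1=j_2=1$, and vanishes otherwise. So \eqref{e:sum} and dominated convergence give
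\[
\rho_n^{-1}\Cov\bigl(\beta_{k,n}(t_1),\beta_{k,n}(t_2)\bigr)\to C_{f,k}\int h_{t_1}(0,\by)h_{t_2}(0,\by)\dd\by,
\]
which is the covariance of $\mathcal G_k$. The method of moments applies.
\end{proof}

\subsection{Poisson regime}

\begin{proof}[Proof of Theorem~\ref{t:poisson}]
Here $\lambda_n=n^{-1/(k+1)}\to0$. Fix $0<t_1<\dots<t_m=T$, and write $\mathbf h:=(h_{t_1},\dots,h_{t_m})$. For $\epsilon\in\{0,1\}^m\setminus\{0\}$, let $W_{\epsilon,n}$ be the number of $(k+2)$-point components $\Y$ of $\C(\Xi_n,T)$ with $\mathbf h(\Y)=\epsilon$. Let $D_\epsilon:=\{\by:\mathbf h(0,\by)=\epsilon\}$; these sets are bounded and disjoint.

By \eqref{e:tree}, $\E[K_{k+3,n}]=O(\lambda_n)$. So with probability tending to $1$, no component of $\C(\Xi_n,T)$ has more than $k+2$ points. On that event,
\[
\bigl(\beta_{k,n}(t_\ell)\bigr)_{\ell\le m}=\sum_\epsilon\epsilon\,W_{\epsilon,n},
\qquad\text{while}\qquad
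\bigl(\mathcal V_k(t_\ell)\bigr)_{\ell\le m}=\sum_\epsilon\epsilon\,M_k(D_\epsilon).
\]
It suffices to show that the joint factorial moments of $(W_{\epsilon,n})$ converge to those of the independent Poisson variables $(M_k(D_\epsilon))$.

Such a moment is the expected number of ordered $p$-tuples of distinct, hence disjoint, components with prescribed values $\epsilon_1,\dots,\epsilon_p$ of $\mathbf h$. A set with $\mathbf h\neq0$ is connected at radius $T$. By the Mecke formula, the substitution \eqref{e:change} in each of the $p$ groups, and $\rho_n=1$, the moment therefore equals
\[
\int\Pi_n\prod_{w=1}^p\biggl(\frac{\one\{\by_w\in D_{\epsilon_w}\}}{(k+2)!}\,f(x_w)\prod_{v=1}^{k+1}f(x_w+s_ny_{w,v})\dd\by_w\dd x_w\biggr).
\]
Here $\Pi_n$ is the probability that the sets $s_n^{-1}x_w+\{0,\by_w\}$ are at distance at least $T$ from each other and from $\Xi_n$. If the $x_w$ are distinct, the first condition holds for large $n$, and the second has probability $e^{-O(\lambda_n)}$. Thus $\Pi_n\to1$ almost everywhere. Dominated convergence, as in Proposition~\ref{p:cov}, gives the limit $\prod_wC_{f,k}\vol(D_{\epsilon_w})$, which is the corresponding factorial moment of $(M_k(D_\epsilon))$.
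\end{proof}

\end{document}
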